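# Randomness versus Rate of Convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** How quickly can a random number be approximated from below? For Martin-Löf randomness the answer is the theorem of Kučera and Slaman. We give the answer for Schnorr, computable and partial computable randomness, and for Church and Mises–Wald–Church stochasticity. Say that two left-computable numbers have the same *rate* if their approximation errors agree up to an exponent $1+o(1)$. Subject to a necessary condition on runs of zeros, the rates of Schnorr random, computably random and Church stochastic numbers are exactly those of the numbers that are not regainingly approximable. The rates of partial computably random and Mises–Wald–Church stochastic numbers are, up to a constant exponent, exactly those of the nonspeedable numbers. The term $o(1)$ cannot be removed. We also show that a left-computable number is Martin-Löf random if and only if every left-computable number Solovay above it is Church stochastic, if and only if none of these is superspeedable.

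## 1 Introduction

Randomness and fast approximability work against each other: a good approximation of a number helps to predict its digits. Over the last years, two hierarchies have been compared with this in mind. One consists of randomness notions, the other of the following kinds of "benign" approximations.

**Definition 1.** A *left-approximation* of $x$ is a computable increasing sequence of rationals $(x_s)_s$ with limit $x$, and $x$ is *left-computable* if it has one. The number $x$ is

- *speedable* [18] if some left-approximation satisfies $\liminf_s \frac{x-x_{s+1}}{x-x_s}<1$,
- *superspeedable* [12] if some left-approximation satisfies $\liminf_s \frac{x-x_{s+1}}{x-x_s}=0$,
- *regainingly approximable* [10] if some left-approximation satisfies $x-x_s\le 2^{-s}$ infinitely often.

Speeds of different left-computable numbers are compared by Solovay reducibility. We write $y\le_S x$ if $y-y_{g(s)}=O(x-x_s)$ for some computable $g$; equivalently, $cx-y$ is left-computable for all large integers $c$ [7]. The left-computable Martin-Löf random numbers, such as Chaitin's $\Omega$, are exactly the slowest ones in this order [3, 14].

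For weaker randomness notions much less is known. Nies, Stephan and Terwijn [21] showed that the left-computable Schnorr random and computably random numbers occupy exactly the high c.e. Turing degrees, but a Turing degree does not determine a speed. Miyabe, Nies and Stephan [19] showed that Schnorr randomness is not closed upwards under $\le_S$. Merkle and Titov [18] showed that Martin-Löf random numbers are nonspeedable and asked about the converse, which Hölzl and Janicki [11] refuted. Hölzl, Janicki, Merkle and Stephan [12] proved that a Schnorr random number may be superspeedable but is never regainingly approximable, and raised the general question of how the two hierarchies interact.

We show that the hierarchies match exactly once speed is measured by the number of correct digits. Write $L_x(s)=-\log_2(x-x_s)$.

**Definition 2.** Let $x,y$ be left-computable and $\lambda>0$. Then $y$ has *$\lambda$ times the rate* of $x$ if for some computable $g$
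$$\liminf_s \frac{L_y(g(s))}{L_x(s)}\ge\lambda\qquad\text{and}\qquad\liminf_s \frac{L_x(g(s))}{L_y(s)}\ge\frac1\lambda .$$
For $\lambda=1$ we say that $x$ and $y$ have the *same rate*.

The choice of left-approximations is irrelevant, as any two of them overtake each other after a computable delay. Having the same rate lies between Solovay equivalence and the quasi Solovay equivalence of Kumabe, Miyabe, Mizusawa and Suzuki [15].

**Definition 3.** A number has *short runs* if it is not a dyadic rational and the positions $n_1<n_2<\cdots$ of the ones in its binary expansion satisfy $n_{i+1}/n_i\to1$.

The law of large numbers implies short runs, so no rate of a random number is lost by considering only such numbers.

Let $x$ be left-computable with short runs. Theorem 5 says that $x$ has the rate of a Schnorr random, a computably random, or a Church stochastic number precisely if it is not regainingly approximable. The obstacle found in [12] is therefore the only one. Our main result, Theorem 10, says that $x$ has the rate of a partial computably random number precisely if its rate is proportional to that of a nonspeedable number. So an equivalence of the kind Merkle and Titov asked for does hold for rates, with partial computable randomness in place of Martin-Löf randomness. The theorem also gives a criterion in terms of $x$ alone, using a notion that we call list-speedability.

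In Section 6 we turn from speeds that permit randomness to speeds that force it. The table summarizes the results; its last row was known.

| Notion | Some such number has the rate of $x$ iff | All left-computable $y\ge_S x$ are such iff |
|---|---|---|
| Schnorr random | $x$ is not regainingly approximable | $n-K(x{\restriction}n)$ is eventually below every computable order |
| Church stochastic; computably random | $x$ is not regainingly approximable | $x$ is Martin-Löf random |
| Mises–Wald–Church stochastic; partial computably random | $x$ is not list-speedable | $x$ is Martin-Löf random |
| Martin-Löf random | $x$ has the rate of $\Omega$ | $x$ is Martin-Löf random |

We recall the notions involved; see [6, 20] for background. A sequence is *partial computably random* if every partial computable martingale that is defined along it is bounded along it. It is *Mises–Wald–Church (MWC) stochastic* if every partial computable selection rule that is defined along it selects a finite subsequence or one in which ones have limiting frequency $1/2$. Allowing only total martingales and rules gives *computable randomness* and *Church stochasticity*. Each of the two randomness notions implies the corresponding stochasticity notion. Martin-Löf, partial computable, computable and Schnorr randomness are successively weaker.

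A *total Solovay test* is a sequence of uniformly effectively open sets whose measures have a finite computable sum. A Schnorr random number lies in only finitely many of these sets [5]. An *order* is a nondecreasing unbounded function on $\mathbb N$, and $K$ is prefix-free complexity.

## 2 Rates and digits

When speaking of digits we assume that numbers and approximations lie in $[0,1)$. We identify a number with its expansion $x(1)x(2)\cdots$, taken to be terminating for dyadic rationals.

Fix a left-approximation $(x_s)_s$ of a number $x$ with short runs. Let $p(s)$ be the first position at which $x_s$ and $x_{s+1}$ differ, and let
$$P(s)=\min_{t\ge s}p(t),$$
which is the first position at which $x_s$ and $x$ differ. We write $P_y$ for the same function of an approximation of $y$. If $n$ is the position of the first one of $x$ after $P(s)$, then $2^{-n}\le x-x_s\le2^{1-P(s)}$. Hence
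$$L_x(s)/P(s)\to1. \tag{1}$$

A *predictor* is a partial computable function that guesses the next digit from the preceding ones. A predictor defined along an MWC stochastic sequence errs on a set of positions of density $1/2$. To see this, select the positions with guess $0$, and separately those with guess $1$. The same holds for total predictors and Church stochastic sequences.

Let $(d_e)_e$ be an effective list of the partial computable martingales with positive rational values whose domains are closed under prefixes and siblings. These suffice to define computable and partial computable randomness. A *bet* is a pair $(e,\sigma)$ such that $d_e(\sigma0)$ and $d_e(\sigma1)$ are defined; its *length* is $|\sigma|$.

The next lemma combines the usual leftmost path construction with block coding in the tradition of Kučera and Gács [9, 17]. It lets us choose when each bet is taken into account.

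**Lemma 4.** *Let $\emptyset=A_0\subseteq A_1\subseteq\cdots$ be finite sets of bets. We can compute dyadic rationals $y_0<y_1<\cdots$, using only $A_0,\dots,A_s$ to obtain $y_s$, whose digitwise limit $y$ satisfies the following.*

1. *If $p(s)>n$ and no bet in $A_{s+1}\setminus A_s$ has length less than $n$, then $y_{s+1}{\restriction}n=y_s{\restriction}n$.*
2. *$\limsup_s P_y(s)/P(s)\le1$.*
3. *If $(e,y{\restriction}n)\in\bigcup_sA_s$ for almost all $n$, then $d_e$ is bounded along $y$.*

*Proof.* Put $d_{e,j,s}(\tau)=1$ if $|\tau|\le j$. For longer $\tau$ put $d_{e,j,s}(\tau)=d_e(\tau)/d_e(\tau{\restriction}j)$ if $(e,\tau{\restriction}n)\in A_s$ for all $n$ with $j\le n<|\tau|$, and put $d_{e,j,s}(\tau)=0$ otherwise. These are supermartingales.

At stage $s$, having defined $y_s$, we take the $k\ge1$ with $(k-1)^3<p(s)\le k^3$ and *ban* the string $y_s{\restriction}(k+1)^3$. Let $c_{k,s}(\tau)=1$ if $|\tau|\le k^3$. For longer $\tau$, let $c_{k,s}(\tau)$ be $2^{6k}$ times the conditional probability, given $\tau$, of extending a string of length $(k+1)^3$ banned before stage $s$. Since $(k+1)^3-2k^3+(k-1)^3=6k$, this is a supermartingale provided that

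> $(\ast)$ each string of length $k^3$ has at most $2^{k^3-(k-1)^3}$ banned extensions of length $(k+1)^3$.

Set
$$D_s=\sum_{e,j\ge0}2^{-e-j-3}d_{e,j,s}+\sum_{k\ge1}2^{-k-1}c_{k,s}.$$
Its values are computable rationals, nondecreasing in $s$, and its value at the empty string is $1$. While $(\ast)$ holds, every string with $D_s\le1$ has a child with $D_s\le1$. So we can compute the leftmost sequence $y_s$ all of whose prefixes satisfy $D_s\le 1$. It ends in zeros, because $D_s$ does not increase beyond the finitely many bets and banned strings. It extends no string banned earlier, because $2^{-k-1}2^{6k}>1$. Thus $y_s<y_{s+1}$.

We verify $(\ast)$ by induction on stages. Suppose that extensions of length $(k+1)^3$ of a string $\sigma$ of length $k^3$ are banned at stages $s$ and $s'>s$. Then $\sigma\prec y_t$ for $s\le t\le s'$. None of these stages has $p(t)\le(k-1)^3$, since a prefix of $\sigma$ would then have been banned before $s'$. So the first $(k-1)^3$ digits of $x_t$ stay fixed, while each ban in question increases $x_t{\restriction}k^3$. This proves $(\ast)$.

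Under the hypothesis of item 1, $D_s$ and $D_{s+1}$ agree on strings of length at most $n$, which proves that item. For item 2, take $t\ge s$ with $p(t)=P(s)$. The ban at stage $t$ changes one of the first $(1+o(1))P(s)$ digits of $y_t$. For item 3, if the hypothesis holds for all $n\ge j$, then $d_e(y{\restriction}n)\le2^{e+j+3}d_e(y{\restriction}j)$ for all $n\ge j$. ∎

## 3 Computable randomness versus regaining approximability

**Theorem 5.** *For a left-computable number $x$ with short runs the following are equivalent.*

1. *$x$ has the same rate as a computably random number.*
2. *$x$ has the same rate as a Schnorr random number.*
3. *$x$ has the same rate as a Church stochastic number.*
4. *$x$ is not regainingly approximable.*

*Proof.* Item 1 implies items 2 and 3.

Suppose that $x$ is regainingly approximable and that $y$ has $\lambda$ times its rate. For some integer $c$ and some computable increasing $g$ we have $y-y_{g(n)}\le2^{-n/c}$ infinitely often. So $(y_{g(ck+c)})_k$ shows that $y$ is regainingly approximable. By [12], $y$ is not Schnorr random.

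Suppose that this $y$ were Church stochastic, and choose $(y_n)_n$ with $y-y_n\le2^{-n}$ infinitely often. Then $y$ has short runs, so by (1) the first $n/2$ digits of $y_n$ are correct for infinitely many $n$. For such $n$, the total predictor that guesses $y_{10i}(i)$ at position $i$ is correct throughout $[n/10,n/2]$. Its errors do not have density $1/2$, a contradiction. Thus items 2 and 3 each imply item 4.

Now assume item 4. For every computable increasing $f$ and almost all $n$ there is a stage $s\ge f(n)$ with $p(s)\le n$; otherwise $x-x_{f(n)}\le2^{-n}$ infinitely often. Apply Lemma 4, adding at stage $s$ all bets $(e,\sigma)$ that are seen to be defined within $s$ steps and satisfy $e\le s$ and $p(s)\le|\sigma|\le s$. By items 1 and 2 of the lemma, $P_y(s)/P(s)\to1$.

If $d_e$ is total, let $f(n)\ge\max(e,n)$ bound the time needed to compute it on all strings of length at most $n+1$. Then, for almost all $n$, all bets of $d_e$ of length $n$ are eventually added. So $d_e$ is bounded along $y$. Hence $y$ is computably random. In particular it has short runs, and (1) gives $L_y(s)/L_x(s)\to1$. ∎

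## 4 List-speedability

A partial martingale may wait until our approximation has moved before it reveals its next bet. One late opportunity to change each digit is then no longer enough. The following notion measures how many opportunities there are.

**Definition 6.** For a left-approximation $(x_s)_s$ and $\gamma>1$, let $N(m,\gamma)$ be the largest size of a set of terms $x_s$ that satisfy $x-x_s\le2^{-m}$ and have mutual distances at least $2^{-\gamma m}$. We call $x$ *list-speedable* if, for some left-approximation, some $\gamma>1$ and some $k$, we have $N(m,\gamma)\le m^k$ for infinitely many $m$.

Informally, the approximation infinitely often passes from $m$ correct digits to $\gamma m$ correct digits while listing only polynomially many candidates.

In what follows, computable time bounds $g$ are assumed to be increasing with $g(t)>t$. A *$g$-chain* is a finite sequence of stages with $t_{i+1}\ge g(t_i)$ for all $i$. Letting a selection rule wait for events that are known to occur is an idea that also underlies Merkle's lower bound for the complexity of stochastic sequences [16]. Here such waiting turns linear lower bounds into superpolynomial ones.

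**Lemma 7.** *For a left-computable number $x$ with short runs the following are equivalent.*

- *(a) $x$ is not list-speedable.*
- *(b) For every left-approximation and every $\gamma>1$ we have $\liminf_m N(m,\gamma)/m>0$.*
- *(c) For every left-approximation, every computable $g$, every $\gamma>1$ and every $k$, for almost all $m$ there is a $g$-chain of at least $m^k$ stages $t$ with $P(t)>m$ and $p(t)\le\gamma m$.*

*Proof.* Clearly (a) implies (b). Each stage of a chain as in (c) increases the truncation of $x_t$ to $\lfloor\gamma m\rfloor$ digits. Taking every second stage gives $N(m,\gamma)\ge m^k/2$. So (c) implies (a).

Assume (b) and fix a left-approximation. Let $C_k$ say that for all $g$ and $\gamma$ there is a $\delta>0$ such that chains as in (c) of length at least $\delta m^k$ exist for almost all $m$. It suffices to prove $C_1$, and that $C_k$ implies $C_{2k}$. Given $g$ and $\gamma$, choose a rational $\beta>1$ with $\beta^2<\gamma$.

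For $C_1$, put $u_0=0$ and $u_{i+1}=g(u_i)$, and let $m'=\lceil\beta m\rceil$. By (b), there are linearly many terms $x_{u_i}$ within $2^{-m'}$ of $x$ at mutual distances at least $2^{-\beta m'}$. For large $m$ they satisfy $P(u_i)>m$, by (1). Between any two consecutive ones there is a stage $t$ with $p(t)\le\lceil\beta m'\rceil\le\gamma m$. These stages lie in different intervals $[u_i,u_{i+1})$, so taking every second one gives a $g$-chain.

Now assume $C_k$, and take a rational $\delta$ that works for $g$ and $\beta$ for all $m\ge m_0$. If $p(t)=n\ge m_0$, then every stage $t'$ with $P(t')>n$ comes after $t$. So a search will find a $g$-chain of at least $\delta n^k$ stages $t'>t$ with $p(t')\le\beta n$. Let $h$ be computable and such that $h(t)\ge g(t')$ for the last stage $t'$ of this chain.

Apply $C_k$ to $h$ and $\beta$. For large $m$ we get an $h$-chain of at least $\delta'm^k$ stages $t$ with $m<P(t)\le p(t)\le\beta m$. Concatenating the $g$-chains found for these stages gives a $g$-chain of length at least $\delta\delta'm^{2k}$ whose stages satisfy $P>m$ and $p\le\beta^2m$. ∎

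If (c) holds, then for every computable $h$
$$P(h(u))=o(u). \tag{2}$$
Indeed, the last stage of an $h$-chain of length $m^2$ is at least $h(m^2-2)$, so $P(h(m^2-2))\le2m$ for large $m$.

**Lemma 8.** *Let $x$ have short runs and let $y$ have $\lambda$ times its rate. If $y$ is MWC stochastic, or if $y$ is not superspeedable, then $x$ is not list-speedable.*

*Proof.* We first show that $y$ satisfies condition (b). Fix $(y_s)_s$ and $\gamma>1$.

Suppose that $y$ is MWC stochastic. Consider the predictor that, on input $\sigma$, waits for the first $s$ with $\sigma\prec y_s$ and guesses the next digit of $y_s$. It is defined along $y$, so it errs at $(\gamma-1)m/2+o(m)$ positions $n\in(m,\gamma m]$. Each error yields a stage $s$ with $P_y(s)=n$. For three such positions $n<n'<n''$, the first term is below $0.(y{\restriction}n)$ and the third is at least $0.(y{\restriction}n')\ge0.(y{\restriction}n)+2^{-n'}$. Taking every second term proves (b).

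Suppose that $y$ is not superspeedable. There is an integer $b$ with $y-y_{s+1}\ge2^{-b}(y-y_s)$ for all $s$. Thus, for large $n$, the interval $(2^{-n-b},2^{-n}]$ contains some $y-y_s$. Using $n=m,\ m+(b+1),\ m+2(b+1),\dots$ up to $\gamma m$ proves (b).

It remains to transfer (b) from $y$ to $x$. Fix $(x_s)_s$ and $\gamma>1$. Choose positive rationals $\alpha<1/\lambda$ and $\beta<\lambda$, and $\gamma'$ with $1<\gamma'<\alpha\beta\gamma$. There are a left-approximation $(y_s)_s$, a computable $g$ and a stage $s_0$ such that for $s\ge s_0$
$$y-y_s<(x-x_s)^\beta\qquad\text{and}\qquad x-x_{g(s)}<(y-y_s)^\alpha.$$
By the first inequality we can successively search for stages $s_{j+1}\ge g(s_j)$ such that
$$y_{s_j}-y_{s_i}\le(x_{s_{j+1}}-x_{s_i})^\beta\quad\text{for all }i<j. \tag{3}$$

Apply (b) to $(y_{s_j})_j$, with $\gamma'$ and $m'=\lceil m/\alpha\rceil$. This gives linearly many indices $j_1<j_2<\cdots$. For $r\ge2$ we have $x-x_{s_{j_r}}\le2^{-\alpha m'}\le2^{-m}$. By (3), for large $m$,
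$$x_{s_{j_{r+2}}}-x_{s_{j_r}}\ge2^{-\gamma'm'/\beta}\ge2^{-\gamma m}.$$
So $x$ satisfies (b), and Lemma 7 applies. ∎

Inequality (3) also shows why a hypothesis such as short runs is needed. Hölzl and Janicki [11] constructed a number that is neither speedable nor regainingly approximable, but *nearly computable*: the increments along every computable subsequence of its approximation converge computably to $0$. By (3), this property passes to every number of the same rate. Such numbers are computable or weakly 1-generic [13], and therefore violate the law of large numbers.

## 5 Partial computable randomness versus speedability

Both constructions in this section have to serve infinitely many partial requirements, and each action can undo the work of the others. We isolate the scheduling argument first. Put
$$\theta_e=1+2^{-e},\qquad\gamma_e=1+2^{-e-3},\qquad\text{so that}\qquad\gamma_e^2\,\theta_{e+1}\le\theta_e.$$
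For $n\ge1$ let $\pi_e(n)$ be the largest integer power of $\gamma_e$ that is at most $\theta_en$. Requirement $e$ will be allowed to act at length $n$ when $p(s)\le\pi_e(n)$. The rounding leaves a margin between this permission and every stricter permission that matters at lengths up to $n$.

A *process* computes sequences $z_0,z_1,\ldots$ of natural numbers that are lexicographically nondecreasing and converge pointwise to some $z$. It also effectively declares pairs $(e,\sigma)$, with $\sigma$ a nonempty string, to be *ready*. A ready pair stays ready, and if $(e,\sigma)$ is ready then so is $(e,\tau)$ for each nonempty $\tau\prec\sigma$.

The pair $(e,\sigma)$ *acts* at stage $s$ if it is ready, has not acted before, and
$$\sigma\prec z_s,\qquad e\le s,\qquad|\sigma|\le s,\qquad p(s)\le\pi_e(|\sigma|).$$
We require that $z_{s+1}{\restriction}n=z_s{\restriction}n$ unless $p(s)\le n$ or some pair with $|\sigma|<n$ acts at stage $s$. An index $e$ is *alive* if every pair $(e,z{\restriction}n)$ is eventually ready.

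**Lemma 9.** *Let $x$ have short runs and not be list-speedable. In any process, if $e$ is alive, then for almost all $n$ the pair $(e,z{\restriction}n)$ acts, and $z_t{\restriction}n=z{\restriction}n$ whenever $P(t)>\theta_en$.*

*Proof.* We use induction on $e$. Let $F$ be the set of alive indices below $e$. Choose $n_0\geq1$ such that $(i,z{\restriction}n)$ acts for all $i\in F$ and $n\ge n_0$, and such that $(i,z{\restriction}n_0)$ is never ready for the other $i<e$. Choose $s_0\ge e$ such that $z_{s_0}$ extends $z{\restriction}n_0$ and no $i\le e$ acts at a length below $n_0$ from stage $s_0$ on. From then on, indices below $e$ outside $F$ do not act at all.

For each $t$, search for a stage $u>t$ such that every $\sigma\prec z_t$ with $n_0\le|\sigma|\le t$ satisfies one of the following:

- $\sigma\not\prec z_u$;
- $(e,\sigma)$ is ready at $u$, and $(i,\sigma)$ has acted before $u$ for all $i\in F$.

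The search ends, because each such $\sigma$ is either abandoned or a prefix of $z$. Both conditions persist. Let $g(t)$ be a computable bound for $u$.

Let $n$ be large, $M=\pi_e(n)$ and $m=M/\gamma_e$. From $\theta_en<\gamma_eM$ we get $n<\theta_{e+1}n<m$. Apply Lemma 7(c) to $\lceil m\rceil$, with $k=2$ and a ratio between $1$ and $\gamma_e$, and discard an initial part of the chain. We obtain stages $t_0<\cdots<t_n$ with
$$t_0\ge\max(n,s_0),\qquad P(t_0)>m,\qquad t_{r+1}\ge g(t_r+1),\qquad p(t_r)\le M.$$
At all stages $t\ge t_0$ we have $p(t)>m>n$. So no index above $e$ acts at a length $q\le n$, and $e$ acts at such a length only if $\pi_e(q)=M$.

Call a string $\sigma$ of length $q\in[n_0,n]$ *finished* once $(i,\sigma)$ has acted for all $i\in F$ and, in case $\pi_e(q)=M$, also $(e,\sigma)$ has acted. Suppose that $t\ge t_0$, that $q\le n$, and that all prefixes of $z_t$ with lengths in $[n_0,q)$ were finished before stage $t$. Then nothing can change the first $q$ entries any more, so $z_t{\restriction}q=z{\restriction}q$.

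We claim that, for $r\le n-n_0+1$, all prefixes of $z_{t_r+1}$ with lengths in $[n_0,n_0+r)$ are finished by the end of stage $t_r$. This is trivial for $r=0$. Suppose that it holds for $r$, and that $q=n_0+r\le n$. Then $\sigma=z_{t_r+1}{\restriction}q$ is a prefix of $z$. By the choice of $g$, at stage $t_{r+1}$ all members of $F$ have acted on $\sigma$ and $(e,\sigma)$ is ready. If $\pi_e(q)=M$, this pair acts at stage $t_{r+1}$ unless it has already done so. This proves the claim.

In particular $(e,z{\restriction}n)$ acts, and $z_{t_n}{\restriction}n=z{\restriction}n$. Since $p(t_n)\le\theta_en$, every $t$ with $P(t)>\theta_en$ comes after $t_n$. ∎

Let $P_z(s)$ be the first position at which $z_s$ and $z$ differ. As $\theta_e\to1$, the lemma shows:
$$\text{if infinitely many indices are alive, then }\liminf_sP_z(s)/P(s)\ge1. \tag{4}$$

**Theorem 10.** *For a left-computable number $x$ with short runs the following are equivalent.*

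1. *$x$ has the same rate as a partial computably random number.*
2. *$x$ has the same rate as an MWC stochastic number.*
3. *Some nonspeedable number has twice the rate of $x$.*
4. *For some $\lambda>0$, some number that is not superspeedable has $\lambda$ times the rate of $x$.*
5. *$x$ is not list-speedable.*

*Proof.* Item 1 implies item 2, and item 3 implies item 4. By Lemma 8, items 2 and 4 each imply item 5. Assume item 5 from now on.

To obtain item 1, declare $(e,\sigma)$ ready once $d_e(\sigma0)$, $d_e(\sigma1)$ and the corresponding values for all prefixes of $\sigma$ have been computed. Run Lemma 4, adding to $A_{s+1}$ the pairs that act at stage $s$. By item 1 of that lemma, $z_s=y_s$ is a process. If $d_e$ is defined along $y$, then $e$ is alive, so $d_e$ is bounded along $y$ by Lemmas 9 and 4. Hence $y$ is partial computably random. By (4) and item 2 of Lemma 4 we have $P_y(s)/P(s)\to1$, and by (1) the rates agree.

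To obtain item 3 we build a second process. It makes more and more steps of each size, while a tree of guesses spreads these steps out in time. Such trees were used to spread out increments by Downey and LaForte [8] and by Hölzl and Janicki [11].

*Construction.* Let $(\varphi_i)_i$ list the partial computable functions. We define *$\tau$-stages* for binary strings $\tau$. For the empty string, every stage qualifies. A $\tau$-stage $s$ is a $\tau0$-stage if $\varphi_{|\tau|}(0),\dots,\varphi_{|\tau|}(u)$ all converge within $s$ steps to values at most $s$, where $u$ is the previous $\tau0$-stage, or $0$ if there is none. Otherwise it is a $\tau1$-stage.

A stage is *left of $\tau$* if it is a $\rho0$-stage for some $\rho$ with $\rho1\preceq\tau$. Call $\tau$ *true* if there are infinitely many $\tau$-stages and only finitely many stages left of $\tau$. The true strings form a path, and this path takes the branch $0$ after its prefix of length $i$ whenever $\varphi_i$ is total.

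Let $(\tau_e)_e$ list the binary strings without repetition. Declare $(e,\sigma)$ ready at stage $s$ if $\sigma\prec z_t$ for some $t\le s$ and, for the least such $t$, there are two $\tau_e$-stages in $[t,s]$. If $\tau_e$ is true, then $e$ is alive.

We recursively assign a *level* $q(s)$ to each stage. An action of $(e,\sigma)$ at stage $s$, with $q=|\sigma|$, *counts* if

- (i) $2^{2^e}\le q$,
- (ii) no stage in $[q,s]$ is left of $\tau_e$, and
- (iii) there is a $\tau_e$-stage $v\le s$ such that all stages in $[v,s)$ have level greater than $q$.

Let $q(s)$ be the minimum of $p(s)-1$ and the lengths of the actions that count at $s$. We say that $s$ is *caused by $x$* if $q(s)=p(s)-1$. Otherwise it is *caused by* an index $e$, or by its string $\tau_e$, that attains the minimum.

Start with $z_0=000\cdots$. Obtain $z_{s+1}$ from $z_s$ by keeping the first $q(s)$ entries, adding $1$ to the next entry, and setting all later entries to $0$. By (i) and induction on $q$, every level occurs finitely often. So this is a process. Define
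$$y_s=\sum_{t<s}4^{-q(t)},\qquad y=\lim_s y_s,\qquad Q(s)=\min_{t\ge s}q(t).$$

*Verification.* We have $Q(s)+1=P_z(s)\le P(s)$, so $Q(s)/P(s)\to1$ by (4).

**Claim A.** *Consider an interval of stages in which all levels are at least $c\ge1$, and all stages of level at most $n$ are caused by indices in a finite set $E$, where $n\ge c$. Then it has fewer than $(n-c+2)^a$ stages of level at most $n$, where $a=O\big(\sum_{e\in E}2^e(1+\log(n/c))\big)$.*

*Proof.* Consider the pairs $(e,I)$, where $e\in E$ and $I$ is a maximal subinterval of $[c,n]$ on which $\pi_e$ is constant. Let $a$ be their number; it obeys the stated bound. At any stage $t$, the lengths $q\in I$ for which $(e,z_t{\restriction}q)$ has already acted form an initial segment of $I$. This is because readiness passes to prefixes and the permission is constant on $I$. Let the *pointer* of $(e,I)$ be $\min I$ plus the size of this segment. Pointers lie in $[c,n+1]$.

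At a stage of level $q$, pointers that are at most $q$ do not decrease, and pointers above $q$ remain above $q$. If $q\le n$, then some pointer that was at most $q$ increases. So the list of pointers, sorted increasingly, never decreases lexicographically, and it increases at each stage of level at most $n$. There are at most $(n-c+2)^a$ such lists. ◁

Let $s$ be large and $c=Q(s)$. The first $c$ digits of $x_s$ are final, so fewer than $2^{n-c+1}$ stages $t\ge s$ of level at most $n$ are caused by $x$. Between them apply Claim A with $E=\{e:2^{2^e}\le n\}$, for which $a=O(\log^2n)$. This gives
$$|\{t\ge s:q(t)\le n\}|\le2^{\,n-c+O(\log^3n)}. \tag{5}$$
Summing over $n\ge c$ shows that $y$ is finite and that $4^{-c}\le y-y_s\le4^{-c+o(c)}$. By (1), $y$ has twice the rate of $x$.

**Claim B.** *$4^{Q(s)}(y-y_s)\to\infty$.*

*Proof.* Let $b(q)$ be the first stage $t$ with $z{\restriction}q\prec z_t$. From then on all levels are at least $q$. By (2), $b(q)\ge q$ for large $q$. We show that for each computable $f$ there is a computable $f'$ such that, for almost all $q$, some stage in $[f(b(q)),f'(b(q)))$ has level $q$.

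Let $f=\varphi_i$, and let $\tau_e$ be the true string of length $i+1$. By Lemma 9 there is an $n_0$ such that $(e,z{\restriction}q)$ acts for all $q\ge n_0$, say at stage $s_q$. The second $\tau_e$-stage $v$ from $b(q)$ on satisfies $f(b(q))\le v\le s_q$. For large $q$, conditions (i) and (ii) hold. So either the action counts, or some stage in $[v,s_q)$ has level $q$. In both cases a stage in $[v,s_q]$ has level $q$.

Let $f'(t)$ be a stage before which every $\sigma\prec z_t$ with $n_0\le|\sigma|\le t$ has been abandoned or acted on by $e$. Then $f'$ is computable and $s_q<f'(b(q))$ for large $q$, as required.

Iterating, we see that the number of stages of level $q$ from $b(q)$ on tends to infinity with $q$. Apply this to $q=Q(s)+1$, for which $b(q)>s$. ◁

**Claim C.** *For every computable $f$ we have $y_{f(s)}-y_s=O(4^{-Q(s)})$.*

*Proof.* Let $f=\varphi_i$, and let $\rho$ be the true string of length $i+1$. Let $s$ be large, $c=Q(s)$ and $J=[s,f(s))$. The interval $J$ contains at most one $\rho$-stage. Let $u$ be the last $\rho$-stage with $u\le s$. The next $\rho$-stage is a computable function of $u$, so $c=o(u)$ by (2). By (5), the stages in $J$ of level above $u$ therefore contribute at most $2^{-u/2}\le4^{-c}$.

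Now let $n=c+r\le u$, and consider the stages in $J$ of level at most $n$.

- None is caused by a string branching off to the right of $\rho$, by (ii) applied to the stage $u$.
- None is caused by a string branching off to the left of $\rho$. All stages belonging to such strings precede some fixed stage $s_0$, so by (iii) these strings later cause only levels below $q(s_0)$.
- At most two of each level are caused by $\rho$ or its extensions. By (iii), two such stages $t<t'$ require a $\rho$-stage in $(t,t']$.
- Fewer than $2^{r+1}$ are caused by $x$.

These cases account for fewer than $2^{r+2}$ stages. All others are caused by the finitely many proper prefixes of $\rho$. For these, Claim A applies with $a=O(\log(r+2))$, because $n/c\le r+1$. The total contribution is thus at most
$$\sum_{r\ge0}2^{r+2}(r+2)^{O(\log(r+2))}\,4^{-c-r}=O(4^{-c}).\qquad◁$$

By Claims B and C, $(y-y_{f(s)})/(y-y_s)\to1$ for every computable $f$. Let $(y'_j)_j$ be any left-approximation of $y$. Choose $f$ such that $y_{f(s)}$ exceeds the first $y'_j$ with $y'_j\ge y_{s+1}$. Whenever $y_s\le y'_j<y_{s+1}$, we have $y'_{j+1}\le y_{f(s)}$. Therefore $(y-y'_{j+1})/(y-y'_j)\to1$, and $y$ is nonspeedable. ∎

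Rates thus do not distinguish randomness from stochasticity. They do distinguish total from partial strategies.

**Corollary 11.** *There is a left-computable computably random number whose rate is not proportional to that of any MWC stochastic number.*

*Proof.* By [10] there is a c.e. set whose characteristic sequence, read as a number, is not regainingly approximable. Let $x$ arise by inserting a one after each digit. It has short runs and twice the rate of the original number, so by the proof of Theorem 5 it is not regainingly approximable either. Its natural approximation changes each digit at most once, so $N(m,2)\le2m+1$. Apply Theorem 5 and Lemma 8. ∎

## 6 Randomness versus Solovay reducibility

We first show that "same rate" cannot be strengthened to "Solovay equivalent" in Theorems 5 and 10.

**Proposition 12.** *There is a number $x$ with short runs and the same rate as $\Omega$ such that no $y\equiv_Sx$ is Schnorr random.*

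*Proof.* The expansion of $x$ will be $W_1C_1W_2C_2\cdots$. Here $W_k$ consists of the digits of $\Omega$ at the positions in $((k-1)^3,k^3]$, and $C_k$ is a binary counter with $4k$ digits. Let $\eta_k$ be the weight of the last digit of $C_k$, and let $G_k=2^{2k}\eta_k\mathbb Z$. Let $(F_k)_k$ list the partial computable functions on the rationals, each infinitely often.

Define $x_s$ from left to right, using a dyadic left-approximation $(\Omega_s)_s$ for the blocks $W_k$. Suppose that $\rho$ is the part before $C_k$. *Reject* a value $i<2^{4k}$ if $k\le s$ and $F_k(0.\rho+i\eta_k)$ converges within $s$ steps to a point at distance more than $2^k\eta_k$ from $G_k$. Let $C_k$ be the least value not rejected, or $2^{4k}-1$ if there is none.

The $x_s$ increase, and the counters occupy only $o(n)$ of the first $n$ positions. So the limit $x$ has short runs, and $x-x_s\ge(\Omega-\Omega_s)^{1+o(1)}$ by (1). Since also $x\le_S\Omega$, the rates agree.

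Let $y\equiv_Sx$. Choose $c\ge2$ such that $u=cx-y$ and $v=cy-x$ are left-computable. Then $(cu_s+v_s)/(c^2-1)$ and $(u_s+cv_s)/(c^2-1)$ approximate $x$ and $y$, with increments whose ratios lie in $[1/c,c]$. Linear interpolation, continued to the left with slope $1$, gives a partial computable $F$ on the rationals below $x$. Its slopes lie in $[1/c,c]$ and its limit at $x$ is $y$.

Take $k$ with $F_k=F$ and $2^k\ge2c$. As $i$ runs through the counter values, $F(0.\rho+i\eta_k)$ rises in steps of at most $2^k\eta_k$. If all values were rejected, it would rise by more than $2^{2k}\eta_k$ without coming within $2^k\eta_k$ of $G_k$, which is impossible. So the final counter value is never rejected, and $y$ is within less than $2^{k+1}\eta_k$ of $G_k$. These neighbourhoods of $G_k$ have measure at most $2^{2-k}$ in each unit interval. They form a total Solovay test, and $y$ lies in infinitely many of them. ∎

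We now determine which speeds force randomness. Bienvenu and Downey [1] obtained a left-computable Schnorr random number that is not Church stochastic by inserting zeros into a Martin-Löf random one. The superspeedable Schnorr random number of [12] is built in a similar way. We show that such insertions can be made above any given nonrandom number.

Let $x$ be left-computable. We may assume it to be irrational, since adding a computable number does not change its Solovay degree. Let $(V_d)_{d\ge1}$ be uniformly c.e. sets of strings with $\sum_{\sigma\in V_d}2^{-|\sigma|}\le2^{-3d^2}$. Let $w_s$ be $1$ plus the sum of $2^{2d^2}$ over those $d\le s$ for which $x_s$ and $x_{s+1}$ have a common prefix in $V_d[s]$. Put
$$z_s=\tfrac14\Big(\Omega_s+\sum_{t<s}w_t(x_{t+1}-x_t)\Big).$$
The limit $z$ is less than $1$. As $\Omega\le_Sz$, it is irrational and computes the halting problem.

Call a stage $s\ge d$ *$d$-safe* if $x_s$ and $x$ have a common prefix in $V_d[s]$. All later stages are then $d$-safe too, so
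$$z-z_s\ge2^{2d^2-2}(x-x_s). \tag{6}$$
With $d=0$, inequality (6) holds at every stage.

**Lemma 13.** *Let $\ell$ be a partial computable function from strings to $\mathbb N$, defined on all prefixes of all $z_s$. Suppose that its nonzero values along $z$ are increasing, and that $\ell(z{\restriction}n)=d>0$ implies that every $s$ with $z-z_s\le2^{1-n}$ is $d$-safe. Let $y$ arise from $z$ by inserting $10^{\ell(\sigma)}$ after each prefix $\sigma$ with $\ell(\sigma)>0$. Then $y$ is left-computable and $x\le_Sy$. If there are infinitely many insertions, then $y$ is superspeedable.*

*Proof.* Apply the same insertion rule to $z_s$ to get $y_s$. The rule preserves lexicographic order, so the $y_s$ are uniformly computable reals that increase strictly to $y$. We can replace them by slightly smaller rationals that still increase and have errors at most twice as large. So it suffices to argue with the $y_s$.

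Fix $s$. Let $k$ be the first position at which $z_s$ and $z$ differ, and let $q>k$ be least with $z(q)=1$ or $z_s(q)=0$. Then $z-z_s\le2^{2-q}$. Let $D$ be the number of digits inserted after prefixes of $z$ of length less than $q$.

If $z(q)=1$, then $y$ has a one at position $q+D$, which is after its first disagreement with $y_s$. Otherwise $y_s$ has a zero after that disagreement at a position at most $q+D+1$, namely the digit $z_s(q)$ or an earlier inserted zero. In both cases
$$y-y_s\ge2^{-q-D-1}\ge2^{-D-3}(z-z_s).$$
If $D>0$, let $d=\ell(z{\restriction}n)$ be the last nonzero value with $n<q$. Then $D\le\sum_{i=1}^d(i+1)\le2d^2$, and $s$ is $d$-safe. If $D=0$, take $d=0$. Now (6) gives $y-y_s\ge(x-x_s)/32$, so $x\le_Sy$.

Finally, suppose that $10^d$ is inserted after $\sigma\prec z$, with the one at position $j$ of $y$. Let $s+1$ be the first stage at which the approximation of $z$ extends $\sigma$; for long $\sigma$ this is not stage $0$. Then $y-y_s\ge2^{-j}$ and $y-y_{s+1}\le2^{-j-d}$. Infinitely many insertions therefore make $y$ superspeedable. ∎

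**Theorem 14.** *For a left-computable number $x$ the following are equivalent.*

1. *$x$ is Martin-Löf random.*
2. *Every left-computable $y\ge_Sx$ is Church stochastic.*
3. *No left-computable $y\ge_Sx$ is superspeedable.*

The proof shows that one may equally use computable randomness, partial computable randomness or MWC stochasticity in item 2, and speedability in item 3. Up to multiplication by powers of two, the numbers $y$ in question are just the sums of $x$ and a left-computable number.

*Proof.* Martin-Löf randomness is closed upwards under $\le_S$ [6] and excludes speedability [18]. So item 1 implies the other two.

Suppose that $x$ is not Martin-Löf random, and choose the sets $V_d$ such that each contains a prefix of $x$. Using the halting problem we can find a $d$-safe stage $s$, and then an $n_d$ with $2^{1-n_d}<z_{s+1}-z_s$. Every stage $t$ with $z-z_t\le2^{1-n_d}$ is $d$-safe. Let $\Psi$ be an oracle machine with $\Psi^z(d)=n_d$.

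Define a total computable $\ell$ by recursion. If $\ell$ is nonzero on exactly $d-1$ proper prefixes of $\sigma$, put $\ell(\sigma)=d$ if $\Psi^\sigma(d)$ halts within $|\sigma|$ steps with output at most $|\sigma|$. Otherwise put $\ell(\sigma)=0$. Along $z$ all values $d\ge1$ occur in order, and Lemma 13 gives a superspeedable $y\ge_Sx$.

Since $\ell$ is total, a total selection rule can read $y$ from left to right, undo the insertions, and select exactly the inserted zeros. So $y$ is not Church stochastic. ∎

Schnorr randomness is forced by a weaker condition.

**Theorem 15.** *For a left-computable number $x$ the following are equivalent.*

1. *Every left-computable $y\ge_Sx$ is Schnorr random.*
2. *For every computable order $h$ we have $K(x{\restriction}n)>n-h(n)$ for almost all $n$.*

*Proof.* The condition in item 2 is known to imply Schnorr randomness [2]. It is inherited by all $y\ge_Sx$, since $K(x{\restriction}n)\le K(y{\restriction}n)+O(1)$ [6].

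For the converse, suppose that $K(x{\restriction}n)\le n-h(n)$ infinitely often. Choose a computable increasing sequence $(r_d)_d$ with $h(r_d)\ge3d^2$, and let
$$V_d=\{\sigma: r_d\le|\sigma|<r_{d+1}\text{ and }K(\sigma)\le|\sigma|-3d^2\}.$$
These sets obey the weight bound by Kraft's inequality, and infinitely many of them contain a prefix of $x$.

Let $S_d$ be the first stage $s\ge d$ with $V_d[s]=V_d$ and $x_s{\restriction}r_{d+1}=x{\restriction}r_{d+1}$. It can be computed from $d$, $|V_d|$ and $x{\restriction}r_{d+1}$, so $K(S_d)$ has a computable bound. For the standard approximation of $\Omega$, a stage $s$ with $\Omega-\Omega_s\le2^{-n}$ exceeds every number of complexity at most $n-O(1)$. So there is a computable increasing sequence $(N_d)_d$ such that $z-z_s\le2^{1-N_d}$ implies $s\ge S_d$.

For $\sigma$ of length $N_d$, search for the first $s$ with $\sigma\prec z_s$. Put $\ell(\sigma)=d$ if $x_s$ has a prefix in $V_d[s]$, and $\ell(\sigma)=0$ otherwise. At all other lengths let $\ell$ be $0$. Then $\ell(z{\restriction}N_d)=d$ exactly if $x$ has a prefix in $V_d$, and Lemma 13 applies.

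For infinitely many $d$, the resulting $y\ge_Sx$ has $d$ consecutive zeros starting at one of the positions $N_d+2,\dots,N_d+2d^2+1$. For each $d$ this condition defines a clopen set of sequences of measure at most $2d^22^{-d}$. These sets form a total Solovay test, so $y$ is not Schnorr random. ∎

## 7 Future research

We do not know whether "twice the rate" can be replaced by "the same rate" in item 3 of Theorem 10. Our proof uses the extra factor to absorb the changes of $x$ in Claim C.

Next, one may ask for the rates of numbers that withstand nonmonotonic strategies, such as the permutation random numbers [4] or the Kolmogorov–Loveland stochastic ones. Lemma 9 does not apply directly, because a nonmonotonic bet may force a change at a position well before the last digit that it has read.

Finally, Proposition 12 shows that the rate does not determine whether a Solovay degree contains a Schnorr random number. We leave open whether these degrees have a characterization in terms of approximations alone.
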